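\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hu}{\hat{u}}

\title{Strictly Balancing Matrices in $\tilde{O}(m/\eps)$ Time\\
by Over-Relaxing Osborne's Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A matrix is strictly $\eps$-balanced if the norm of every row is within a
factor $1+\eps$ of the norm of the corresponding column. Ostrovsky, Rabani,
and Yousefi showed that a variant of Osborne's iteration strictly
$\eps$-balances an $n\times n$ matrix in $\tilde{O}(\eps^{-2}n^9)$ steps.
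Here $\tilde O$ hides powers of the logarithms of $n$, of $1/\eps$, and of
the ratio between the largest and smallest non-zero entries.

We give a deterministic over-relaxed version of the iteration that needs only
$\tilde{O}(n/\eps)$ steps, in any fixed $L_p$ norm with $p<\infty$. If the
matrix has $m$ non-zero entries and its graph has diameter $d$, the algorithm
performs $\tilde{O}(m\cdot\min\{1/\eps,\sqrt{d/\eps}\})$ operations on numbers
of logarithmic length. Up to logarithms, its number of passes over the matrix
is the square root of the number known to suffice for Osborne's iteration to
reach the weaker goal of balance on average.

The bound $\tilde{O}(n/\eps)$ is optimal up to logarithmic factors among
methods that rescale one index at a time by a bounded factor. It cannot be
attained with Osborne's exact steps, for which the best choice of indices takes
$\tilde\Theta(n/\eps^2)$ steps in the worst case.
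\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

\paragraph{Problem statement and motivation.}
To balance an $n\times n$ matrix $A$ is to find a positive diagonal matrix $D$
such that, for each $i$, row $i$ and column $i$ of $DAD^{-1}$ have equal norms.
Eigenvalue routines do this as a preprocessing step, because it preserves the
spectrum and tends to improve accuracy. The standard method is Osborne's
iteration~\cite{Osborne,PR}. A step picks an index $i$ and changes the $i$-th
diagonal entry of $D$ so that row $i$ and column $i$ have the same norm. We
call this an {\em exact step}. The goal is a {\em strictly $\eps$-balanced}
matrix, in which the two norms agree within a factor $1+\eps$ at every index,
however small these norms are compared with the rest of the matrix.

Let $m$ be the number of non-zero entries of $A$, let $w$ be the sum of their
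absolute values divided by the smallest of them, and let $d$ be the diameter of
the directed graph that they define. Ostrovsky, Rabani, and
Yousefi~\cite{ORY18} gave a rule for choosing indices that reaches strict
$\eps$-balance in $O(\eps^{-2}n^9\log(wn/\eps)\log w/\log n)$ steps, with
$O(\eps^{-2}n^{10}\log(wn/\eps)\log w)$ operations on $O(n\log w)$-bit
numbers. We ask for the right dependence on both $n$ and $\eps$.

\paragraph{Our results.}
Our algorithm scans the indices in round-robin order, skipping some of them.
Like Osborne's, its step reads one row and one column and rescales them. The
step is almost twice as long as the exact one, up to a cap, and includes a small
pull toward a stored reference value. Theorem~\ref{thm:main} shows that the
matrix is strictly $\eps$-balanced in the $L_1$ norm after
$$
O\left(\min\left\{\frac1\eps,\sqrt{\frac d\eps}\right\}\cdot
\log^4 w\cdot\log\frac{2\ln(2w)}{\eps}\right)
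$$
sweeps. A sweep consists of at most $n$ steps and costs $O(m)$ operations on
$O(\log(w/\eps))$-bit numbers. Up to logarithms, the number of steps thus drops
from $\eps^{-2}n^9$ to $\eps^{-1}n$, and the number of operations from
$\eps^{-2}n^{10}$ to $\eps^{-1}m$. The same holds in $L_p$ for every fixed
$p<\infty$.

Modifying the step is necessary. In Section~\ref{sec:lower} we show that with
exact steps the best rule for choosing indices takes
$\Theta(n\eps^{-2}\log^2 w)$ steps in the worst case. We also show that
$\Omega(n\eps^{-1}\log^2w)$ steps are needed by any method that, like ours,
changes one entry of $D$ at a time by at most a constant factor. Both lower
bounds hold for $\eps^{-1}\ln w\le n\le\sqrt w$. We do not close the remaining
logarithmic gap for relaxed steps, and we do not claim that the term
$\sqrt{d/\eps}$ is optimal.

\paragraph{Previous work.}
Osborne~\cite{Osborne} introduced the iteration in the $L_2$ norm and proved
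that it converges. Parlett and Reinsch~\cite{PR} extended it to other norms.
Kalantari, Khachiyan, and Shokoufandeh~\cite{KKS} treated $L_1$ balancing as a
convex program. The first polynomial bound for a variant of the iteration is due
to Schulman and Sinclair~\cite{SS}, in the $L_\infty$ norm.

For finite $p$, the theorem of~\cite{ORY18} is the only published bound on
strict balancing by the iteration that we know of. Other analyses concern
{\em weak} balancing, where the differences between row and column sums need only
be small compared with the sum of all entries. The first such bounds appear
in~\cite{ORY17}. Altschuler and Parrilo~\cite{AP} obtained
$O(m\eps^{-1}\min\{\eps^{-1},d\}\log w)$ operations, on numbers of logarithmic
length, for a random choice of indices. Cai, Altschuler, and
Diakonikolas~\cite{CAD} proved the same bound for the round-robin order. Strict
balance implies weak balance, so our algorithm also improves the polynomial
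dependence on $\eps$ and $d$ in these results, at the price of more logarithms.

Weak balance can also be reached by second-order methods. Cohen, M\k{a}dry,
Tsipras, and Vladu~\cite{CMTV} use Laplacian solvers to get running times
$\tilde O(m^{3/2})$ and $\tilde O(md)$; see also~\cite{ALOW} and the
almost-linear time algorithm for convex flows in~\cite{CKL}. An index may carry
only a $w^{-\Omega(d)}$ fraction of the total weight. The direct conversion of a
weak guarantee to a strict one therefore needs about $d\log w$ additional bits
of accuracy, and $d$ can be of order $n$. When $d$ and $\eps$ are both
small, these methods are faster than ours.

\paragraph{Our contribution.}
For linear systems it is classical that over-relaxation can take the square root
of the number of Gauss--Seidel sweeps~\cite{Young,Kahan}, because it turns
diffusion into a damped wave~\cite{Garabedian}. There are two obstacles to using
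this here. The coefficients of our problem change by large factors during the
run. Also, the analysis of a wave controls a weighted energy, which says little
about indices of exponentially small weight.

We aim at the solution of a regularized balance equation that obeys a maximum
principle. A level-set argument shows that this solution is strictly balanced
and that its logarithmic scaling factors are at most
$R=O(\eps^{-1}\log^2w)$. We approach it through proximal
subproblems~\cite{Rockafellar}, solved by projected
over-relaxation~\cite{Cryer}. The analysis adds a small cross term to the energy,
as is usual for damped waves~\cite{HZ}. Our cross term telescopes exactly along a
sweep, whatever happens to the coefficients.

To reach the light indices we freeze the heavy ones and work down by scales, an
idea taken from~\cite{ORY18}. The maximum principle guarantees that no index has
to be reactivated within a subproblem. There can be about $R$ scales, so spending
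$1/\eps$ sweeps on each would lose the speed-up. The main observation is that
lighter scales are easier. An arc whose weight has shrunk by $e^{-L}$ joins two
indices whose logarithmic scaling factors differ by $L$, so such arcs form an
acyclic graph of depth $O(R/L)$. We prove that over-relaxation on an acyclic graph
of depth $\ell$ gains a constant factor every $O(\ell)$ sweeps. The costs of the
scales then form a harmonic series.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{ORY18}, we assume that $A$ is non-negative with zero diagonal, and
we work in the $L_1$ norm. The $L_p$ problem for $A$ is the $L_1$ problem for
$(a_{ij}^p)$, and this substitution multiplies $\log w$ by at most $p$. Let $G_A$
be the directed graph on $[n]=\{1,\dots,n\}$ with an arc $(i,j)$ whenever
$a_{ij}>0$. We assume that $n\ge2$ and that $G_A$ is strongly connected. Any
upper bound on its diameter can serve as $d$, and two breadth-first searches give
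one within a factor of $2$. We scale $A$ so that its smallest non-zero entry is
$1$. Then $w=\sum_{ij}a_{ij}\ge m\ge n$. Put $\Lambda=\ln(2w)>1$, and let
$\eps\in(0,1]$.

For $x\in\R^n$, the scaling $D=\mathrm{diag}(e^{x_1},\dots,e^{x_n})$ gives the
arc $e=(i,j)$ the weight $b_e(x)=a_{ij}e^{x_i-x_j}$. Let $r_i(x)$ and $c_i(x)$ be
the total weights of the arcs leaving and entering $i$. The {\em weight} and the
{\em imbalance} of $i$ are
$$
\pi_i(x)=r_i(x)+c_i(x),\qquad g_i(x)=\frac12\ln\frac{c_i(x)}{r_i(x)}.
$$
An exact step adds $g_i(x)$ to $x_i$. Let $f(x)$ be the total weight of all arcs,
and let $f_U(x)$ be the total weight of the arcs with an endpoint in
$U\subseteq[n]$. The function $f$ is convex, $f(0)=w$, and
$\partial_if=r_i-c_i$. Throughout, $\|\cdot\|$ is the maximum norm. We write
$a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if
$a\lesssim b\lesssim a$.

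\begin{definition}
The matrix $DAD^{-1}$ is {\em strictly $\eps$-balanced} if
$\|g(x)\|\le\frac12\ln(1+\eps)$.
\end{definition}

We quote one fact.

\begin{lemma}[Kalantari et al.~\cite{KKS}]\label{lm:exists}
The function $f$ attains its minimum at some $\bar x\in\R^n$, and $g(\bar x)=0$.
\end{lemma}

Notice that
\begin{equation}\label{eq:T}
x_i+g_i(x)=\frac12\ln\sum_ja_{ji}e^{x_j}-\frac12\ln\sum_ja_{ij}e^{-x_j}.
\end{equation}
The right side does not depend on $x_i$, is non-decreasing in every $x_j$, and
increases by $t$ when $t$ is added to all coordinates. Hence it is $1$-Lipschitz
in the maximum norm, $g$ is $2$-Lipschitz, and
\begin{equation}\label{eq:max}
\text{if $i$ maximizes $x_i-x'_i$, then } g_i(x)\le g_i(x').
\end{equation}

Given an {\em anchor} $y\in\R^n$ and $\lambda>0$, define the {\em residual}
$$
\zeta_i(x)=g_i(x)-\lambda(x_i-y_i).
$$
We say that $z$ is a {\em solution on $U$} if $\zeta_i(z)=0$ for all $i\in U$.

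\begin{lemma}\label{lm:compare}
Any choice of the coordinates outside $U$ extends uniquely to a solution on $U$.
Moreover, for all $x,x'\in\R^n$,
$$
\|x-x'\|\le\max\left\{\max_{i\notin U}|x_i-x'_i|,\
\lambda^{-1}\max_{i\in U}|\zeta_i(x)-\zeta_i(x')|\right\}.
$$
The solution $z$ on $[n]$ satisfies $f(z)\le f(y)$.
\end{lemma}

\begin{proof}
Solutions on $U$ are the fixed points of the map
$x_i\mapsto(x_i+g_i(x)+\lambda y_i)/(1+\lambda)$, $i\in U$, which is a
contraction by~\eqref{eq:T}. For the inequality, assume by symmetry that
$\|x-x'\|=x_i-x'_i$. If $i\in U$, then~\eqref{eq:max} gives
$\zeta_i(x')-\zeta_i(x)\ge\lambda(x_i-x'_i)$. Finally, $\partial_if(z)$ has the
sign of $-g_i(z)=\lambda(y_i-z_i)$, so
$f(y)\ge f(z)+\nabla f(z)\cdot(y-z)\ge f(z)$.
\end{proof}

The next lemma bounds the scaling factors. For $0<\theta\le\frac12$ put
$$
R(\theta)=\Lambda\cdot\min\{\Lambda/\theta,\ d\}.
$$

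\begin{lemma}\label{lm:height}
Let $t\in\R$. If $g_i(x)\ge\theta$ for every $i$ with $x_i>t$, then
$\max_ix_i\le t+R(\theta)$.
\end{lemma}

\begin{proof}
Since $f(\bar x)\le w$, every arc $(i,j)$ has $\bar x_i-\bar x_j\le\Lambda$. After
a translation, $0\le\bar x_i\le d\Lambda$ for all $i$. By~\eqref{eq:max}, an
index that maximizes $x_i-\bar x_i$ has $g_i(x)\le0$, and hence $x_i\le t$. Thus
$x_j\le t+\bar x_j\le t+d\Lambda$ for all $j$.

For the other bound, suppose that $x_{\max}=\max_ix_i>t$. Let $k^*$ be the
largest integer with $x_{\max}-k^*\Lambda>t$. For $0\le k\le k^*$ let
$S_k=\{i:x_i\ge x_{\max}-k\Lambda\}$. Let $I_k$, $O_k$, and $J_k$ be the total
weights of the arcs entering $S_k$, leaving $S_k$, and inside $S_k$. Summing
$c_i\ge e^{2\theta}r_i$ over $S_k$ gives $I_k+J_k\ge e^{2\theta}(O_k+J_k)$. In
particular $S_k\ne[n]$, so some arc leaves $S_k$. A leaving arc has
$b_e\ge a_e\ge1$ and an entering arc has $b_e\le a_e$. Therefore
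$$
1+(e^{2\theta}-1)J_k\le I_k\le w.
$$
For $k<k^*$, the arcs that enter $S_k$ from outside $S_{k+1}$ weigh at most
$we^{-\Lambda}=\frac12$ in total. Hence
$J_{k+1}\ge J_k+I_k-\frac12\ge e^{2\theta}J_k+\frac12$. So the quantity
$\frac12+(e^{2\theta}-1)J_k$, which lies in $[\frac12,w]$, grows by a factor of
at least $e^{2\theta}$ when $k$ increases by one. It follows that
$k^*\le\Lambda/(2\theta)$ and
$x_{\max}-t\le(k^*+1)\Lambda\le\Lambda^2/\theta$.
\end{proof}

\begin{corollary}\label{cor:height}
Let $R=R(\theta)$ and $\mu=\theta/R$. If $\|g(x)-\mu x\|\le a\theta$, then
$\|x\|\le(a+2)R$.
\end{corollary}

\begin{proof}
If $x_i>(a+1)R$ then $g_i(x)\ge\theta$, so Lemma~\ref{lm:height} bounds
$\max_ix_i$. Replacing $A$ by its transpose and $x$ by $-x$ changes the sign of
$g$, and gives the bound on $-\min_i x_i$.
\end{proof}

\section{Strict Balancing}\label{sec:strict}

We first define the modified step. Besides $y$ and $\lambda$, it has parameters
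$\gamma>0$ and $\ell\ge4$. The iterates stay in the box
$$
K=\{x:\lambda\|x-y\|\le\gamma\}.
$$
A {\em relaxed step} at $i$ moves $x_i$ toward
$$
x_i+\left(2-\frac1\ell\right)\zeta_i(x),
$$
and stops early if it has moved a distance of $1$ or is about to leave $K$. A
{\em sweep over $U$} makes one step at each index of $U$, in increasing order.

The procedure RelaxedBalance is given as Algorithm~\ref{alg:main}. The small
absolute constant $c_0\le\frac18$ comes from Lemma~\ref{lm:phase}, and $C_1,C_2$
are sufficiently large absolute constants. We call an iteration of the loop in
line~\ref{ln:epoch} an {\em epoch}, and an iteration of the loop in
line~\ref{ln:phase} a {\em phase}.

\begin{algorithm}[t]
\caption{RelaxedBalance($A$, $\eps$)}\label{alg:main}
\begin{algorithmic}[1]
\State $x=0$, \ $N=(2w/\eps)^{C_2}$, \ $\theta=c_0/80$, \ $R=R(\theta)$, \ $\mu=\theta/R$
\State Make $\lceil C_1R\ln(2R)\rceil$ sweeps over $[n]$, using the step
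       $\frac{g_i(x)-\mu x_i}{1+\mu}$ truncated to $[-1,1]$\label{ln:warm}
\While{$\theta>\eps/12$}\label{ln:outer}
  \State $\theta\leftarrow\theta/2$, \ $R=R(\theta)$, \ $\mu=\theta/R$
  \State $\gamma=20\theta$, \ $\lambda=\max\{\mu,(\gamma/c_0)^2\}$, \ $\beta=\mu/\lambda$
  \For{$\lceil3/\beta\rceil$ repetitions}\label{ln:epoch}
    \State $y=(1-\beta)x$, \ $U=[n]$, \ $k=0$, \ $\ell=\lambda^{-1/2}$
    \While{$U\ne\varnothing$}\label{ln:phase}
      \State Make $\lceil C_1\ell\ln N\rceil$ sweeps of relaxed steps over $U$
      \State $k\leftarrow k+1$, \ $\ell=\min\{\lambda^{-1/2},\ 240R/(k\ln N)\}$
      \State $U\leftarrow\{i\in U:\pi_i(x)<N^{-k}\}$\label{ln:freeze}
    \EndWhile
  \EndFor
\EndWhile
\State \textbf{return} $D=\mathrm{diag}(e^{x_1},\dots,e^{x_n})$, represented by $x$
\end{algorithmic}
\end{algorithm}

The analysis allows two kinds of rounding error. Every step may be shortened by
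up to $\xi=N^{-3}$. Line~\ref{ln:freeze} may also remove indices whose weight is
between $\frac12N^{-k}$ and $N^{-k}$. We count an evaluation of $\exp$ or $\ln$
to the working precision as one operation.

\begin{theorem}\label{thm:main}
RelaxedBalance($A$, $\eps$) returns $D$ such that $DAD^{-1}$ is strictly
$\eps$-balanced. It makes
$$
S=O\left(\min\left\{\eps^{-1},\sqrt{d/\eps}\right\}\cdot\Lambda^4\log(2\Lambda/\eps)\right)
$$
sweeps. These consist of at most $nS$ steps and take $O(mS)$ operations on
$O(\log(w/\eps))$-bit numbers.
\end{theorem}

The first three lemmas below analyze one phase. Fix $U$, $y$, $\lambda$,
$\gamma$, and $\ell$, with
\begin{equation}\label{eq:params}
\ell\ge4,\qquad\lambda\ell^2\le1,\qquad\gamma\ell\le c_0,\qquad\xi\le\gamma.
\end{equation}
Let $z\in K$ be a solution on $U$. We consider points $x\in K$ that agree with
$z$ outside $U$. In these lemmas, sums over arcs range over the arcs with an
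endpoint in $U$, and sums over indices range over $U$. We assume one of the
following conditions.
\begin{itemize}
\item[(A)] $\lambda\ell^2=1$. In this case we put $h=0\in\R^n$.
\item[(B)] There is $h\in\R^n$ with $\|h\|\le\ell$ such that $h_j-h_i\ge1$ for
every arc $(i,j)$ with an endpoint in $U$.
\end{itemize}
The constants implicit in $\lesssim$ do not depend on $c_0$ until we fix it in
Lemma~\ref{lm:phase}.

A star denotes the value at $z$, as in $b_e^*=b_e(z)$. For $i\in U$ we have
$|g_i(z)|\le\gamma$, so $|c_i^*-r_i^*|\le\gamma\pi_i^*$. Put $u=x-z$. For an arc
$e=(i,j)$ write $u_e=u_i-u_j$, and similarly for the vectors $\hu$, $q$, and $v$
introduced below. Define
$$
F_e=b_e-b_e^*=b_e^*(e^{u_e}-1),\qquad B_e=b_e^*(e^{u_e}-1-u_e).
$$
The {\em energy} of $x$ is $E=B+P$, where
$$
B=\sum_eB_e,\qquad
P=\sum_i\frac{2\sqrt{r_i^*c_i^*}}{\lambda}\left(\cosh(\lambda u_i)-1\right).
$$
It is convex and vanishes at $z$. Since $\lambda|u_i|\le2\gamma$,
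\begin{equation}\label{eq:P}
\frac\lambda3\sum_i\pi_i^*u_i^2\le P\le\lambda\sum_i\pi_i^*u_i^2.
\end{equation}
Let $B_i$ and $\Phi_i$ be the sums of $B_e$ and of $|F_e|$ over the arcs incident
with $i$. The inequality $e^t-1-t\ge(e^{t/2}-1)^2$ gives
$B_e\ge(\sqrt{b_e}-\sqrt{b_e^*})^2$. Hence $b_e\le2b_e^*+2B_e$,
$b_e^*\le2b_e+2B_e$, and $F_e^2\le2B_e(b_e+b_e^*)$. Summing at an index,
\begin{equation}\label{eq:hell}
\pi_i\le2\pi_i^*+2B_i,\qquad\pi_i^*\le2\pi_i+2B_i,\qquad
\Phi_i^2\le2B_i(\pi_i+\pi_i^*).
\end{equation}

We need a direction of length $O(\ell)$ along which the energy changes at a rate
comparable to itself. Under (B) the vector $u$ may be too long, so we truncate it
and use $h$ to compensate. Let $\hu_i$ be $u_i$ truncated to $[-\ell,\ell]$, and
put
$$
s_i=\frac{\hu_i}{\ell},\qquad v_i=100\hu_i-h_is_i^2,\qquad
\sigma_e=\frac{s_i^2+s_j^2}2,\qquad Y=\sum_{e=(i,j)}b_e^*(h_j-h_i)\sigma_e.
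$$
Notice that $v_i$ is an $O(1)$-Lipschitz function of $x_i$ alone, has the sign of
$u_i$, and satisfies $|v_i|\lesssim\ell|s_i|\le\ell$. We have
$h_js_j^2-h_is_i^2=(h_j-h_i)\sigma_e+\frac12(h_i+h_j)(s_j^2-s_i^2)$, and the last
term is at most $2|\hu_e|$ in absolute value. As $F_e\hu_e\ge0$, it follows that
\begin{equation}\label{eq:arc}
F_ev_e\ge98F_e\hu_e+(b_e-b_e^*)(h_j-h_i)\sigma_e.
\end{equation}

\begin{lemma}\label{lm:coercive}
We have $\ Y+\sum_i\pi_i^*s_i^2\lesssim E\lesssim\nabla E\cdot v-2Y$.
\end{lemma}

\begin{proof}
Under (A), $|u_i|\le2\gamma\ell^2\le\ell$. So $v=100u$, $Y=0$, and
$s_i^2=\lambda u_i^2$. The first inequality follows from~\eqref{eq:P} and the
second from convexity.

Assume (B). Let $\psi\in\R^n$ be non-negative and zero outside $U$, and put
$Y_\psi=\sum_eb_e^*(h_j-h_i)(\psi_i+\psi_j)/2$. Then
$\sum_i\pi_i^*\psi_i\le2Y_\psi$. Summation by parts gives
$$
Y_\psi=\sum_i(c_i^*-r_i^*)h_i\psi_i+\sum_eb_e^*\,\frac{h_i+h_j}2\,(\psi_i-\psi_j)
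\le2\gamma\ell\,Y_\psi+\ell\sum_eb_e^*|\psi_i-\psi_j|.
$$
Since $\gamma\ell\le\frac18$, we conclude that
\begin{equation}\label{eq:poincare}
\frac12\sum_i\pi_i^*\psi_i\le Y_\psi\le2\ell\sum_eb_e^*|\psi_i-\psi_j|.
\end{equation}

Define
$$
X=\sum_eF_e\hu_e,\qquad X_0=\sum_eb_e^*\min\{|\hu_e|,\hu_e^2\},\qquad
Z=\sum_eb_e\sigma_e.
$$
We have $|\hu_e|\le|u_e|$, $|e^t-1|\ge\frac12\min\{1,|t|\}$, and
$e^t-1-t\ge\frac13\min\{|t|,t^2\}$. Thus $X_0\le2X$ and $X_0\le3B$.
Apply~\eqref{eq:poincare} to $\psi_i=s_i^2$, for which $Y_\psi=Y$. Because
$\sigma_e\le1$,
$$
2\ell|s_i^2-s_j^2|\le4|\hu_e|\sqrt{\sigma_e}\le\tfrac12\sigma_e+8\min\{|\hu_e|,\hu_e^2\}.
$$
So $Y\le\frac12Y+8X_0$, that is, $Y\le16X_0$. Together with
$\sum_i\pi_i^*s_i^2\le2Y$ this proves the first inequality. It also gives
$Y\le32X$. Since $v_i\,\partial_iP\ge0$, summing~\eqref{eq:arc} yields
$$
\nabla E\cdot v-2Y\ge98X+Z-3Y\ge X+Z.
$$

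It remains to show that $E\lesssim X+Z$. Put $q=u-\hu$ and
$Q=\sum_eb_e^*|q_e|$. Both $\hu_e$ and $q_e$ lie between $0$ and $u_e$. Call an
arc {\em far} if one of its endpoints has $|u_i|>\ell$. A far arc has
$\sigma_e\ge\frac12$, so the weights $b_e$ of the far arcs sum to at most $2Z$. If
$q_e>0$, then $e$ is far and $b_e^*q_e\le b_e^*u_e\le b_e$. Therefore
$$
Q=2\sum_{e:\,q_e>0}b_e^*q_e-\sum_i(r_i^*-c_i^*)q_i\le4Z+\gamma\sum_i\pi_i^*|q_i|.
$$
By~\eqref{eq:poincare} with $\psi_i=|q_i|$, the last term is at most
$4\gamma\ell Q\le Q/2$. Hence $Q\le8Z$.

An arc that is not far has $B_e\le F_eu_e=F_e\hu_e$. A far arc has
$B_e\le b_e+b_e^*(|\hu_e|-1)+b_e^*|q_e|$. So
$B\le X+2Z+X_0+Q\lesssim X+Z$. Finally,
$\lambda u_i^2\le2\lambda\hu_i^2+2\lambda q_i^2\le2s_i^2+4\gamma|q_i|$,
and~\eqref{eq:P} gives $P\le4Y+2Q\lesssim X+Z$.
\end{proof}

A relaxed step need not decrease $E$. It is an over-relaxation step for the
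following approximation of $\partial_iE$. With $\rho_i=\lambda(x_i-y_i)$, let
$$
G_i=r_ie^{\rho_i}-c_ie^{-\rho_i}=-2\sqrt{r_ic_i}\,\sinh\zeta_i.
$$
As $\zeta_i(z)=0$, we have $\partial_iP=r_i^*e^{\rho_i}-c_i^*e^{-\rho_i}$. Also
$\partial_iB=(r_i-r_i^*)-(c_i-c_i^*)$. Consequently
\begin{equation}\label{eq:force}
|G_i-\partial_iE|=\left|(r_i-r_i^*)(e^{\rho_i}-1)-(c_i-c_i^*)(e^{-\rho_i}-1)\right|
\le2\gamma\Phi_i.
\end{equation}

\begin{lemma}\label{lm:step}
Suppose that a relaxed step at $i\in U$ changes $x_i$ by $\Delta_i$. Denote values
after the step by primes, and values before it without primes. There is
$\D_i\ge0$ such that
$$
\int_{x_i}^{x_i'}G_i\le-\D_i+O(\xi\pi_i),\qquad
\pi_i\Delta_i^2\lesssim\ell\D_i,\qquad
G_iv_i+G_i'v_i'\lesssim\ell\D_i+\sqrt{\ell\D_i\cdot\pi_is_i^2}.
$$
\end{lemma}

\begin{proof}
We drop the subscript $i$. The case $\zeta<0$ is symmetric, so assume
$\zeta\ge0$. First consider a step without rounding. It leaves
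$\kappa=\sqrt{rc}$ unchanged and decreases $\zeta$ by $(1+\lambda)\Delta$. Put
$a=(1+\lambda)\Delta/2\in[0,1]$ and $\nu=\zeta-a$, so that $\zeta=\nu+a$ and
$\zeta'=\nu-a$. By~\eqref{eq:params}, $(2-1/\ell)(1+\lambda)=2-\delta$ with
$\frac1{2\ell}\le\delta\le\frac1\ell$. Hence
$\nu\ge\delta\zeta/2\ge\zeta/(4\ell)$. The addition formulas give
$$
\D:=-\int_x^{x'}G=\frac{4\kappa}{1+\lambda}\sinh\nu\,\sinh a,\qquad
G+G'=-4\kappa\sinh\nu\,\cosh a.
$$
Thus $|G+G'|\asymp\kappa\sinh\nu$ and $\D\asymp\Delta|G+G'|$.

We have $\sinh\zeta\lesssim\ell\sinh\nu$. For $\nu\ge1$ this follows from
$\zeta\le\nu+1$, and for $\nu\le1$ from $\zeta\le\min\{2,4\ell\nu\}$. Also
$\pi\lesssim\kappa\cosh\zeta$ and $\Delta\le\min\{2\zeta,1\}\lesssim\tanh\zeta$.
Therefore
$$
\pi\Delta^2\lesssim|G|\Delta\lesssim\ell\D.
$$
Since $|G'|\le|G|$ and $|v'-v|\lesssim\Delta$, the quantity $Gv+G'v'$ differs by
$O(\ell\D)$ from each of $(G+G')v$ and $(G+G')v'$. There are three ways for the
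step to end.
\begin{itemize}
\item It stops at the boundary of $K$. Then $u'\ge0$ because $z\in K$, so
$(G+G')v'\le0$.
\item It has length $1$. Then $|G+G'||v|\lesssim\ell\D$.
\item It is completed. Then $\nu=\delta\zeta/2\le\Delta/\ell$, so
$|G+G'|\lesssim\pi\Delta/\ell$ and $|G+G'|^2\lesssim\pi\D/\ell$. Hence
$|G+G'||v|\lesssim\sqrt{\ell\D\cdot\pi s^2}$.
\end{itemize}
This proves the lemma in the absence of rounding. Along the step, $G$ and its
derivative are $O(\pi)$. Shortening the step by at most $\xi$ therefore changes
the integral by $O(\xi\pi)$ and $G'v'$ by $O(\ell\xi\pi)$. So the lemma holds with
$\D_i=\D+\xi\pi$.
\end{proof}

\begin{lemma}\label{lm:phase}
There are absolute constants $c_0,c_1>0$ such that, under~\eqref{eq:params} and
either (A) or (B), the energy $E_T$ after $T$ sweeps over $U$ satisfies
$$
E_T\lesssim e^{-c_1T/\ell}E_0+\ell\xi f_U(z).
$$
\end{lemma}

\begin{proof}
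Consider one sweep, from $x$ to $x'$, and write $E=E(x)$. A quantity with the
index $i$ as subscript is evaluated just before the step at $i$, or just after it
if primed. Let
$$
\D=\sum_i\D_i,\qquad M_i=B_i+\pi_i^*s_i^2+\pi_i\Delta_i^2,\qquad M=\sum_iM_i.
$$

We first bound the error terms. Suppose that the step at the earlier endpoint of
an arc $e$ changes $u_e$ by $t$, where $|t|\le1$. Then $B_e$ becomes
$B_e+F_et+b_e(e^t-1-t)\lesssim B_e+b_et^2$, by the inequalities
preceding~\eqref{eq:hell}. So $\sum_iB_i\lesssim B(x)+\sum_i\pi_i\Delta_i^2$, and
Lemmas~\ref{lm:coercive} and~\ref{lm:step} give
\begin{equation}\label{eq:M}
M\lesssim E+\ell\D.
\end{equation}
Since $|s_i|,|\Delta_i|\le1$, the inequalities~\eqref{eq:hell} give
$(\pi_i+\pi_i^*)(s_i^2+\Delta_i^2)\lesssim M_i$. During the step at $i$, the
value of $\Phi_i$ changes by $O(\pi_i|\Delta_i|)$. By~\eqref{eq:hell}
and~\eqref{eq:force}, at every point of that step
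\begin{equation}\label{eq:error}
|G_i-\partial_iE|\cdot(|s_i|+|\Delta_i|)\lesssim\gamma M_i.
\end{equation}
Also $\sum_i\pi_i\lesssim f_U(x)\lesssim f_U(z)+E$. Integrate $\partial_iE$ along
the steps, and use Lemma~\ref{lm:step}, \eqref{eq:M}, \eqref{eq:error}, and
$\xi\le\gamma$. For small enough $c_0$ we get
\begin{equation}\label{eq:energy}
E(x')-E\le-\tfrac12\D+O(\gamma E)+O(\xi f_U(z)).
\end{equation}

The dissipation $\D$ may be small in a given sweep, so we introduce the cross term
$$
W=\sum_{e=(i,j):\ i>j}F_ev_i-\sum_{e=(i,j):\ i<j}F_ev_j.
$$
Regard the indices outside $U$, which have $v_i=0$, as making steps of length
zero. Let $F_e^\circ$ and $v_e^\circ$ be the values of $F_e$ and $v_e$ between the
steps at the two endpoints of $e$. We claim that
\begin{equation}\label{eq:identity}
\sum_i\left(v_i\,\partial_iB+v_i'\,(\partial_iB)'\right)
=W(x')-W(x)+\nabla B(x)\cdot v(x)+\sum_eF_e^\circ v_e^\circ.
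\end{equation}
Indeed, an arc $e=(i,j)$ with $i<j$ contributes
$F_e(x)v_i+F_e^\circ v_i'-F_e^\circ v_j-F_e(x')v_j'$ to each side, and the case
$i>j$ is symmetric.

By~\eqref{eq:arc}, the last sum in~\eqref{eq:identity} is at least $-Y(x)-Y(x')$.
On the left side substitute $\partial_iB=\partial_iE-\partial_iP$. The product
$v_i\,\partial_iP$ is non-negative and depends only on $x_i$. By
Lemma~\ref{lm:step}, \eqref{eq:error}, and Cauchy--Schwarz, the left side is thus
at most
$$
O\left(\ell\D+\sqrt{\ell\D M}+\gamma\ell M\right)-\nabla P(x)\cdot v(x).
$$
Put $V=W-Y$. We have shown that
$$
V(x')-V(x)\le O\left(\ell\D+\sqrt{\ell\D M}+\gamma\ell M\right)
-\left(\nabla E(x)\cdot v(x)-2Y(x)\right).
$$
Now apply Lemma~\ref{lm:coercive}, \eqref{eq:M}, and the inequality of arithmetic
and geometric means. For small enough $c_0$ there is an absolute constant $c>0$
such that
\begin{equation}\label{eq:virial}
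V(x')-V(x)\le O(\ell\D)-cE.
\end{equation}

At any single point, \eqref{eq:hell} and Lemma~\ref{lm:coercive} give
$|W|\le\sum_i\Phi_i|v_i|\lesssim\ell\sum_i(B_i+\pi_i^*s_i^2)\lesssim\ell E$, and
so $|V|\lesssim\ell E$. Let $\Psi=E+\eta V/\ell$. Choose the absolute constant
$\eta>0$ so small that $E/2\le\Psi\le2E$, and that $\eta/\ell$ times the first
term of~\eqref{eq:virial} is at most $\D/2$. Then choose $c_0$ so small that the
term $O(\gamma E)$ in~\eqref{eq:energy} is at most $c\eta E/(2\ell)$.
Combining~\eqref{eq:energy} and~\eqref{eq:virial},
$$
\Psi(x')\le\left(1-\frac{c\eta}{4\ell}\right)\Psi(x)+O(\xi f_U(z)).
$$
Iterating this inequality proves the lemma.
\end{proof}

We turn to a whole epoch. In the algorithm $\lambda\le\frac1{16}$ and $R\ge1$.
Each of $n$, $w$, $R$, $1/\theta$, $1/\mu$, $1/\lambda$, and $1/\beta$ is bounded
by a fixed power of $2w/\eps$. Taking $C_2$ large, we may therefore assume that
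any fixed polynomial in these quantities is at most $N^{1/10}$.

\begin{lemma}\label{lm:epoch}
Suppose that an epoch starts at $x^0$, with $f(x^0)\le2w$ and
$\|g(x^0)-\mu x^0\|\le8\theta$. Then it ends after
$O(\lambda^{-1/2}\log N+R\log(2R))$ sweeps, at a point $x^+$ with $f(x^+)\le2w$ and
$$
\|g(x^+)-\mu x^+\|\le(1-\beta)\|g(x^0)-\mu x^0\|+\beta\theta/2.
$$
\end{lemma}

\begin{proof}
Corollary~\ref{cor:height} gives $\|x^0\|\le10R$. Since
$\lambda(x^0-y)=\mu x^0$, we have $\lambda\|x^0-y\|\le10\theta$ and
$\zeta(x^0)=g(x^0)-\mu x^0$. In particular $x^0\in K$. Every point of $K$ has norm
at most $10R+\gamma/\lambda\le30R$. Let $z^0$ be the solution on $[n]$. By
Lemma~\ref{lm:compare} and the convexity of $f$,
\begin{equation}\label{eq:z0}
\lambda\|z^0-x^0\|\le\|g(x^0)-\mu x^0\|,\qquad
\lambda\|z^0-y\|\le18\theta,\qquad f(z^0)\le f(y)\le(2-\beta)w.
\end{equation}

Number the phases by the value of $k$ at their start. Let $U_k$, $\ell_k$, and
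$x^k$ be the values of $U$, $\ell$, and $x$ at that time. Suppose that $k\ge1$ and
$U_k\ne\varnothing$. Every arc $(i,j)$ with an endpoint in $U_k$ has weight less
than $N^{-k}$ at $x^k$. As $a_{ij}\ge1$, this implies $x^k_j-x^k_i>k\ln N$. Hence
$k\ln N<60R$. So there are at most $61R$ phases, and $\ell_k\ge4$ in each of them.
Moreover, either $\ell_k=\lambda^{-1/2}$ and (A) holds, or (B) holds with
$h=x^k/(k\ln N)$. In phase $0$, (A) holds. The other conditions
in~\eqref{eq:params} follow from the choice of $\lambda$ and $N$. The number of
sweeps is
$$
O\Big(\lambda^{-1/2}\log N+\sum_{1\le k\le60R}R/k\Big)
=O\left(\lambda^{-1/2}\log N+R\log(2R)\right).
$$

Let $z^k$ be the solution on $U_k$ that agrees with $x^k$ outside $U_k$. We show
by induction that
\begin{equation}\label{eq:induction}
\|z^k-z^0\|\le kN^{-1/3},\qquad f_{U_k}(x^k)\le4wN^{-k},\qquad
f_{U_k}(z^k)\le4wN^{-k}.
\end{equation}
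This is true for $k=0$. Assume it for some $k$ with $U_k\ne\varnothing$. By the
first bound and~\eqref{eq:z0}, $z^k\in K$. By the other two, the energy of $x^k$
relative to $z^k$ is $O(R^2wN^{-k})\le N^{1-k}$. If $C_1$ is large enough,
Lemma~\ref{lm:phase} shows that the phase ends with energy $E\le N^{-k-2}$.

Consider an index $i\in U_k\setminus U_{k+1}$. Its weight at $x^{k+1}$ is at least
$\frac12N^{-k-1}$, so $\pi_i(z^k)\ge\frac15N^{-k-1}$ by~\eqref{eq:hell}.
Then~\eqref{eq:P} gives $(x_i^{k+1}-z_i^k)^2\le15/(\lambda N)\le N^{-2/3}$. Both
$z^k$ and $z^{k+1}$ are solutions on $U_{k+1}$, so Lemma~\ref{lm:compare} gives
$\|z^{k+1}-z^k\|\le N^{-1/3}$.

Next consider $i\in U_{k+1}$. We have $\pi_i(x^{k+1})<N^{-k-1}$. Hence
$\pi_i(z^k)\le3N^{-k-1}$ by~\eqref{eq:hell}, and $\pi_i(z^{k+1})\le4N^{-k-1}$.
Since $n\le w$, this proves~\eqref{eq:induction} for $k+1$.

When $U_k$ becomes empty, $x^+=x^k=z^k$. Therefore
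$\|x^+-z^0\|\le61RN^{-1/3}\le\beta\theta/6$. By~\eqref{eq:z0},
$f(x^+)\le e^{\beta\theta/3}(2-\beta)w\le2w$. Finally,
$$
g(z^0)-\mu z^0=\lambda(z^0-y)-\mu z^0=(1-\beta)\lambda(z^0-x^0).
$$
The last claim follows from~\eqref{eq:z0}, because $x\mapsto g(x)-\mu x$ is
$3$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that whenever the condition in line~\ref{ln:outer} is tested,
\begin{equation}\label{eq:invariant}
f(x)\le2w\qquad\text{and}\qquad\|g(x)-\mu x\|\le\theta.
\end{equation}

Consider line~\ref{ln:warm}, and let $z$ solve $g(z)=\mu z$. By
Lemma~\ref{lm:compare} and Corollary~\ref{cor:height}, $f(z)\le w$ and
$\|z\|\le2R$. A step moves $x_i$ toward $(x_i+g_i(x))/(1+\mu)$, which
by~\eqref{eq:T} is within $\|x-z\|/(1+\mu)$ of $z_i$. So $t=\|x-z\|$ never
increases, and a sweep reduces it to at most $\max\{t/(1+\mu),t-1\}+\xi$. The
first term in the maximum is the larger, as $\mu t\le2\theta<1$. Here $\theta$ is
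an absolute constant and $\mu=\theta/R$. So for large $C_1$ line~\ref{ln:warm}
ends with $t\le\theta/3$, which implies~\eqref{eq:invariant}.

Suppose that~\eqref{eq:invariant} holds. By Corollary~\ref{cor:height},
$\mu\|x\|\le3\theta$. Halving $\theta$ decreases $\mu$, so with the new parameters
$\|g(x)-\mu x\|\le8\theta$. Lemma~\ref{lm:epoch} then applies to each of the
following $\lceil3/\beta\rceil$ epochs. They bring this quantity down to at most
$\theta/2+8e^{-3}\theta<\theta$, which restores~\eqref{eq:invariant}. At
termination, $\|g(x)\|\le4\theta\le\eps/3\le\frac12\ln(1+\eps)$. So the matrix is
strictly $\eps$-balanced.

We now count sweeps. We have $\lambda\lesssim\mu+\theta^2$ and
$\theta R\le\Lambda^2$. By Lemma~\ref{lm:epoch}, the number of sweeps for one
value of $\theta$ is at most a constant times
\begin{align*}
\frac\lambda\mu\left(\lambda^{-1/2}\log N+R\log(2R)\right)
&\lesssim\left(\sqrt{R/\theta}+R\right)\log N+(R+\theta R^2)\log(2R)\\
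&\lesssim\sqrt{R/\theta}\cdot\Lambda^3\log(2\Lambda/\eps).
\end{align*}
The last bound also covers line~\ref{ln:warm}. It grows geometrically as $\theta$
is halved. The final value of $\theta$ is $\Theta(\eps)$, and for this value
$\sqrt{R/\theta}\lesssim\Lambda\min\{\eps^{-1},\sqrt{d/\eps}\}$. This gives the
bound on $S$.

As in~\cite{AP}, we store $x_i$ and $\ln a_{ij}$ in fixed point. These numbers are
$O(\Lambda^2/\eps)$ in absolute value. To compute $\ln r_i$ or $\ln c_i$, subtract
the largest exponent from all the exponents in the sum before exponentiating. The
resulting sum lies in $[1,n]$, so $O(\log N)$ bits give an additive error much
smaller than $\xi$. Rounding the step toward zero, with a margin for this error,
stays within what we allowed. The same precision suffices for
line~\ref{ln:freeze}. A sweep reads each entry at most twice, so it takes $O(m)$
operations.
\end{proof}

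\section{Lower Bounds and Exact Steps}\label{sec:lower}

Our lower bounds use a directed cycle, the example studied by Chen~\cite{Chen}
(see also~\cite{SS}). Each row and column has a single non-zero entry, so the
bounds hold in every $L_p$ norm. The {\em length} of a step is the absolute change
in $x_i$.

\begin{theorem}\label{thm:lower}
Let $\bar w\ge e^{20}$ and $\eps^{-1}\ln\bar w\le n\le\sqrt{\bar w}$. There is an
$n\times n$ matrix with $w\le\bar w$ for which every sequence of single-index
steps that reaches strict $\eps$-balance has total length
$\Omega(n\eps^{-1}\log^2\bar w)$. The number of steps is
\begin{enumerate}
\item $\Omega(n\eps^{-1}\log^2\bar w)$ if every step has length at most $1$;
\item $\Omega(n\eps^{-1}\log\bar w)$ if every step is the exact step times a factor in $[0,2]$;
\item $\Omega(n\eps^{-2}\log^2\bar w)$ if every step is exact.
\end{enumerate}
\end{theorem}

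\begin{proof}
Let $L=\frac14\ln\bar w\ge5$ and $j=\lceil n\eps/L\rceil$, so that
$j\le2n\eps/L<n/2$. Put $\varphi=2\pi j/n$ and $\omega=e^{\sqrt{-1}\,\varphi}$.
Then $|1-\omega|=2\sin(\pi j/n)$ lies between $4\eps/L$ and $4\pi\eps/L$. Take the
directed cycle on $\mathbb{Z}_n$, and let $\alpha_k$ be the logarithm of the
current weight of the arc $(k,k+1)$. Initially $\alpha_k=L\cos(k\varphi)$, so
$w\le ne^{2L}\le\bar w$.

The sum $\Gamma=\sum_k\alpha_k\omega^k$ starts at $Ln/2$. In a strictly
$\eps$-balanced matrix $|\alpha_k-\alpha_{k-1}|\le\eps$ for all $k$. Since
$(1-\omega)\Gamma=\sum_k(\alpha_k-\alpha_{k-1})\omega^k$, at the end
$|\Gamma|\le Ln/4$. Adding $\Delta$ to $x_k$ adds $\Delta$ to $\alpha_k$ and
subtracts it from $\alpha_{k-1}$, so it moves $\Gamma$ by $|1-\omega||\Delta|$.
The total length is therefore at least $nL^2/(16\pi\eps)$. This gives the first
item.

A step as in the second item keeps $\alpha_{k-1}$ and $\alpha_k$ between their
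previous values. So all the $\alpha_k$ stay in $[-L,L]$, and each step has length
at most $2L$. An exact step decreases $\sum_k\alpha_k^2$ by $2\Delta^2$, so the
squared lengths of exact steps sum to at most $L^2n/4$. By Cauchy--Schwarz, there
are at least $nL^2/(64\pi^2\eps^2)$ of them.
\end{proof}

The third bound is tight. To match it, we add a threshold to the raising and
lowering phases of Schulman and Sinclair~\cite{SS} and apply
Lemma~\ref{lm:height}.

\begin{theorem}\label{thm:exact}
Let $\theta=\frac12\ln(1+\eps)$. Starting at $x=0$, make exact steps at arbitrary
indices with $g_i>\theta$ until none is left, and then at arbitrary indices with
$g_i<-\theta$ until none is left. This gives a strictly $\eps$-balanced matrix
after $O(\eps^{-2}\log^2w)$ steps at each index.
\end{theorem}

\begin{proof}
By~\eqref{eq:T}, a step that lowers $x_i$ cannot increase $g_j$ for $j\ne i$, and
it sets $g_i=0$. So the second phase preserves $\max_ig_i\le\theta$, and the
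output is strictly $\eps$-balanced.

Let $x$ be any iterate of the first phase. Let $t_i$ be the time of the latest
step at $i$, with $t_i=0$ if there was none. Define $\tilde A$ by
$\tilde a_{ij}=e^\theta a_{ij}$ if $t_i<t_j$, and $\tilde a_{ij}=a_{ij}$
otherwise. Suppose that $t_i>0$, and let $x'$ be the iterate just after time
$t_i$. Then $x'_j\le x_j-\theta$ if $t_j>t_i$, and $x'_j=x_j$ otherwise. Comparing
arc by arc, the row and column sums for $\tilde A$ satisfy
$$
\tilde r_i(x)\le r_i(x')=c_i(x')\le e^{-\theta}\tilde c_i(x).
$$
Thus every $i$ with $x_i>0$ has imbalance at least $\theta/2$ with respect to
$\tilde A$. The parameter $\Lambda$ of $\tilde A$ is at most
$\Lambda+\theta\le2\Lambda$, so Lemma~\ref{lm:height} gives
$\max_ix_i\le8\Lambda^2/\theta$.

In the second phase, every index with $x_i<0$ has been lowered. The same argument,
applied to the transpose of $A$ and to $-x$, gives
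$\min_ix_i\ge-8\Lambda^2/\theta$. Each step has length greater than $\theta$, so
there are at most $24\Lambda^2/\theta^2$ steps at each index.
\end{proof}

\end{document}
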